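# The exact complexity of unmodified momentum methods in nonconvex optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** For nonconvex functions with Lipschitz gradient and Hessian, the optimal number of gradient evaluations for finding an $\varepsilon$-stationary point is $\Theta(\varepsilon^{-7/4})$. All known deterministic momentum methods with this rate use a safeguard, such as adaptive restarts, negative-curvature steps or velocity control. We determine what momentum achieves without one. Nesterov's method with constant step size and constant momentum needs only $O(\varepsilon^{-15/8})$ gradients, and so beats the $\varepsilon^{-2}$ rate of gradient descent. No deterministic schedule of nonnegative step sizes and momenta fixed in advance does better. The bounds match up to absolute constants in all problem parameters. With small random perturbations, the same method reaches second-order stationary points at the same rate, up to logarithms. We also prove that Nesterov's original schedule converges on coercive Morse functions for small steps, although no step size depending only on the smoothness constants and the initial gap prevents divergence.

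## 1. Introduction

Let $\mathcal F(L,M,\Delta)$ consist of the functions $f\in C^2(\mathbb R^d)$, in any dimension and with a given starting point $x_0$, such that $\nabla f$ is $L$-Lipschitz, $\nabla^2f$ is $M$-Lipschitz, and $f(x_0)-\inf f\le\Delta$. A point $x$ is *$\varepsilon$-stationary* if $|\nabla f(x)|\le\varepsilon$. Nesterov's method is

$$y_k=x_k+\beta_k(x_k-x_{k-1}),\qquad x_{k+1}=y_k-h\nabla f(y_k),\tag{NAG}$$

with $x_{-1}=x_0$ unless stated otherwise. We ask whether this iteration, as written, accelerates on nonconvex functions, and by how much.

### Previous results

Gradient descent needs $O(\Delta L\varepsilon^{-2})$ gradients. Carmon, Duchi, Hinder and Sidford [2] and Jin, Netrapalli and Jordan [4] obtained $\tilde O(\varepsilon^{-7/4})$ by adding negative-curvature steps to (NAG). Li and Lin [5] obtained $O(\Delta L^{1/2}M^{1/4}\varepsilon^{-7/4})$ with adaptive restarts; see also [6]. This rate is optimal among all first-order algorithms, by Zhou [12] in the deterministic case and Zhang et al. [13] in the randomized case.

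Several works try to remove the safeguards. The heavy-ball differential equation has the exponent $7/4$ without any [7]. In discrete time, this exponent has been reached with velocity control [8], with adaptive step sizes [10, 11], and, in expectation on a likely event, with randomized momentum parameters [9]. Hermant et al. [9] explicitly ask whether momentum requires a control mechanism. Their result leaves the deterministic case open.

For unmodified deterministic momentum, the best general bound known to me is still $O(\varepsilon^{-2})$ [14, 1]. Dixit, Gürbüzbalaban and Bajwa [1] prove this rate for (NAG) when $\beta_k\le1/\sqrt2$, along with almost sure convergence to local minimizers of coercive Morse functions. They consider it unlikely that (NAG) can reach $\varepsilon^{-7/4}$ (their §7.1), and they leave convergence for $\beta_k\in(1/\sqrt2,1]$ open (their §7.2). Josz, Lai and Li [15] treat constant momentum below $1$ on semialgebraic functions.

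Thus the exponent of unmodified momentum was known only to lie in $[7/4,2]$. We show that it is $15/8$.

### New results

A **momentum scheme** with $N$ steps is an iteration

$$y_0=x_0,\qquad y_{k+1}=y_k-\sum_{j=0}^k a_{kj}\nabla f(y_j)\qquad(0\le k<N).\tag{1}$$

The coefficients $a_{kj}\ge0$ are fixed in advance and may depend arbitrarily on $L,M,\Delta,\varepsilon,N$. The scheme may output any point of

$$\mathcal S=y_0+\operatorname{span}\{\nabla f(y_0),\dots,\nabla f(y_{N-1})\},$$

chosen by a deterministic rule from the observed values and gradients.

This class contains (NAG) with arbitrary schedules $h_k,\beta_k\ge0$, including $\beta_k>1$ and scheduled momentum resets. Indeed, $x_k-x_{k+1}$ is a nonnegative combination of past gradients, and
$$y_{k+1}-y_k=\beta_{k+1}(x_{k+1}-x_k)-h_k\nabla f(y_k).$$
The class also contains the heavy-ball method, the optimized gradient method, and gradient descent with any nonnegative step schedule.

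Let $N^*$ be the least $N$ for which some momentum scheme outputs an $\varepsilon$-stationary point for every $f\in\mathcal F(L,M,\Delta)$. Put

$$K=\frac{\Delta\sqrt M}{\varepsilon^{3/2}},\qquad \kappa=\frac{L}{\sqrt{M\varepsilon}}.$$

**Theorem 1.** *There is an absolute constant $C_0$ such that, whenever $K,\kappa\ge C_0$,*

$$N^*\asymp K\min\{\kappa,\ \sqrt\kappa+K^{1/4}\}
=\min\left\{\frac{\Delta L}{\varepsilon^2},\ \frac{\Delta L^{1/2}M^{1/4}}{\varepsilon^{7/4}}+\frac{\Delta^{5/4}M^{5/8}}{\varepsilon^{15/8}}\right\},$$

*with absolute implied constants. The second entry of the minimum is attained by (NAG) with the constant parameters*

$$\beta=1-\frac1n,\qquad h=\frac1{n^2\sqrt{M\varepsilon}},\qquad n=\left\lceil\max\{\sqrt{2\kappa},\,5K^{1/4}\}\right\rceil,\tag{2}$$

*whose output is a weighted average of consecutive iterates. In particular, $N^*=\Theta(\varepsilon^{-15/8})$ for fixed $L,M,\Delta$ as $\varepsilon\to0$.*

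There are three regimes.

| Range | Order of $N^*$ | Meaning |
|---|---|---|
| $K\le\kappa^2$ | $K\sqrt\kappa$ | (NAG) is optimal among all first-order algorithms |
| $\kappa^2\le K\le\kappa^4$ (all small $\varepsilon$) | $K^{5/4}$ | momentum accelerates, but safeguards gain a further polynomial factor |
| $K\ge\kappa^4$ | $K\kappa$ | no momentum scheme beats gradient descent |

The same parameters also escape saddle points efficiently.

**Theorem 2.** *Let $K,\kappa\ge1$ and $0<\delta<1/2$. Run (NAG) with parameters (2) and the small random translations of §5. These are triggered only by $\varepsilon$-stationary points and never alter the velocity. After*
$$O\big(K(\sqrt\kappa+K^{1/4})\log^6(dK\kappa/\delta)\big)$$
*gradient evaluations, the method returns an $\varepsilon$-stationary point. With probability at least $1-\delta$, this point satisfies $\nabla^2f\succeq-\sqrt{M\varepsilon}\,I$.*

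The exponent $15/8$ is optimal here too, among momentum schemes perturbed in this way. On our hard instance, $\mathcal S$ contains no $\varepsilon$-stationary point, so no perturbation is triggered.

The last theorem addresses the convergence question of [1, §7.2]. A function is *Morse* if its Hessian is invertible at every critical point.

**Theorem 3.**

*(a) Let $f$ be coercive and Morse, with locally Lipschitz Hessian, and let $U\subset\mathbb R^d$ be bounded. There is $h_0>0$ such that (NAG) converges to a critical point for every $h\in(0,h_0]$, every sequence $\beta_k\in[0,1]$, and every start with $x_0\in U$ and $|x_0-x_{-1}|\le\sqrt h$. If the $\beta_k$ are positive and converge, the limit is a local minimizer for almost every such start.*

*(b) Let $\beta_k=k/(k+3)$. For all $h,L,M,\Delta>0$ there is a smooth coercive Morse function $f\in\mathcal F(L,M,\Delta)$ on $\mathbb R$ for which $f'(y_k)$ is a nonzero constant and $f(y_k)\to+\infty$.*

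For the schedule $k/(k+3)$, the last assertion of (a) applies with the counter started at $k=1$.

## 2. Normalization

Let $r=\sqrt{\varepsilon/M}$. The substitution $\tilde f(x)=f(rx)/(\varepsilon r)$ maps $\mathcal F(L,M,\Delta)$ onto $\mathcal F(\kappa,1,K)$ and maps $\varepsilon$-stationary points to $1$-stationary points. It multiplies the coefficients in (1) by $\sqrt{M\varepsilon}$. Hence $N^*$ depends only on $K$ and $\kappa$.

## 3. The upper bound

### 3.1 An energy for Nesterov's method

Write $v_k=x_k-x_{k-1}$ and $g_k=\nabla f(y_k)$. One step of (NAG) is

$$y=x+\beta v,\qquad g=\nabla f(y),\qquad v^+=\beta v-hg,\qquad x^+=x+v^+.$$

Define

$$W(x,v)=f(x)+\frac{|v|^2+|v+h\nabla f(x)|^2}{4h}.$$

This energy decreases up to a cubic error, whatever the sign of the curvature.

**Lemma 4.** *If $hL\le1/2$ and $\theta=1-\beta\in[0,1]$, then*

$$W(x^+,v^+)-W(x,v)\le-\frac{\theta|v|^2+|hg|^2}{8h}+\frac M2\big(|v|^3+|hg|^3\big).$$

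*Proof.* Put $u=\beta v$, $G=\nabla f(x)$ and $G^+=\nabla f(x^+)$. Expanding the square gives

$$W(x,v)=f(x)+\frac{|v|^2}{2h}+\frac12\langle G,v\rangle+\frac h4|G|^2.$$

The trapezoid error
$$E(a,b)=f(b)-f(a)-\tfrac12\langle\nabla f(a)+\nabla f(b),b-a\rangle$$
satisfies $|E(a,b)|\le M|b-a|^3/12$. This is the usual trapezoid-rule estimate, used in this setting in [6]. Let $R=2E(x,y)+2E(y,x^+)-E(x,x^+)$. Since $|v^+|^3\le4(|v|^3+|hg|^3)$, we have
$$|R|\le\tfrac M2(|v|^3+|hg|^3).$$
By the definition of $R$,

$$f(x^+)-f(x)=\langle G+g,u\rangle-h\langle g+G^+,g\rangle-\tfrac12\langle G+G^+,v^+\rangle+R.$$

Substitute $v^+=u-hg$ and write $q=g-G^+$. This gives the identity

$$W(x^+,v^+)-W(x,u)=h\left(-\tfrac14|g-G|^2-|g|^2+\tfrac12\langle q,g\rangle+\tfrac14|q|^2\right)+R.$$

We have $|q|\le hL|g|\le|g|/2$ and $\frac14|g-G|^2+\frac12|g|^2\ge\frac16|G|^2$. Therefore

$$W(x^+,v^+)-W(x,u)\le-\tfrac h6|G|^2-\tfrac{3h}{16}|g|^2+R.$$

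Next, $1-\beta^2\ge\theta$ and $\frac12|G||v|\le\frac{3}{8h}|v|^2+\frac h6|G|^2$, so

$$W(x,u)-W(x,v)=-\frac{1-\beta^2}{2h}|v|^2-\frac\theta2\langle G,v\rangle\le-\frac{\theta|v|^2}{8h}+\frac h6|G|^2.$$

Adding the last two inequalities proves the lemma. ∎

### 3.2 Proof of the upper bound in Theorem 1

Gradient descent gives $N^*\le\lceil2K\kappa\rceil$, so it remains to analyze (2). Normalize $M=\varepsilon=1$. Then $h=n^{-2}\le1/(2\kappa)$, $\theta=1/n$ and $n^2\ge25\sqrt K$.

**Energy decrease.** Suppose $W(x,v)\le\inf f+2K$. Then $|v|^2+|v+hG|^2\le8K/n^2$. Using also $|hg|\le|hG|+|v|/2$, we get

$$|v|,\ |v+hG|\le\frac{3\sqrt K}n,\qquad |hG|\le\frac{4\sqrt K}n,\qquad |hg|\le\frac{6\sqrt K}n.\tag{3}$$

It follows that $\frac12|v|^3\le\frac n{16}|v|^2$ and $\frac12|hg|^3\le\frac{n^2}8|hg|^2$. Lemma 4 now gives

$$W(x^+,v^+)\le W(x,v)-\frac n{16}|v|^2.\tag{4}$$

Initially $v_0=0$ and $|\nabla f(x_0)|^2\le2\kappa K$, so $W(x_0,v_0)\le\inf f+\frac54K$. By induction, (4) holds at every step. Since $W\ge\inf f$,

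$$\sum_k|v_k|^2\le\frac{32K}n.\tag{5}$$

**Averaging.** As in [5, 6], we pass from slow motion to a small gradient by averaging. Divide time into blocks of $2n$ steps. For the block starting at time $s$, define its length and its average by

$$\ell=\sum_{i=1}^{2n}|v_{s+i}|,\qquad \bar y=\sum_{i=1}^{2n-1}w_i\,y_{s+i},\qquad w_i=\frac{\min\{i,2n-i\}}{n^2}.$$

The weights sum to $1$, and $w_0=w_{2n}=0$. From $hg_k=\beta v_k-v_{k+1}$ we obtain

$$h\sum_iw_i\,g_{s+i}=\sum_{i=1}^{2n}(\beta w_i-w_{i-1})\,v_{s+i}.$$

Each coefficient on the right has modulus at most $|w_i-w_{i-1}|+\theta w_i\le2h$. Hence $|\sum_iw_ig_{s+i}|\le2\ell$.

Expand $\nabla f$ about $\bar y$. The linear terms cancel, and $|y_{s+i}-x_s|\le2\ell$. Thus

$$\Big|\nabla f(\bar y)-\sum_iw_ig_{s+i}\Big|\le\frac12\sum_iw_i|y_{s+i}-\bar y|^2\le\frac12\sum_iw_i|y_{s+i}-x_s|^2\le2\ell^2.$$

Consequently,

$$\ell\le\tfrac13\quad\Longrightarrow\quad|\nabla f(\bar y)|\le2\ell+2\ell^2<1.\tag{6}$$

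By (5) and Cauchy–Schwarz, the squared lengths of all blocks sum to at most $64K$. The shortest of the first $\lceil576K\rceil$ blocks therefore has $\ell\le1/3$. We output its average. The cost is $2n\lceil576K\rceil=O(K(\sqrt\kappa+K^{1/4}))$ gradients. ∎

## 4. The lower bound

Here is the idea. A chain function forces the scheme through about $K$ successive stages. Suppose the scheme spends only $B$ steps per stage on average. In a separate coordinate we start it near a saddle point, so that it slides onto a slope of size $B^2$ at a time of our choice. From then on its steps have average length at least of order $B$. This leaves room to hide, between its queries, smooth rises that undo all of its descent. Only the initial fall, of order $B^4$, counts against the gap $K$. A successful scheme must therefore have $B\gtrsim K^{1/4}$.

The chain is adapted from Carmon, Duchi, Hinder and Sidford [3]. Shaping a function between prescribed iterates is a classical device; see [17].

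**Proposition 5.** *There is an absolute constant $A\ge1$ with the following property. Let $m,B\ge1$ be integers, and fix a momentum scheme with $N\le mB$ steps. Then there are a smooth function $F:\mathbb R^{m+2}\to\mathbb R$ and a starting point such that*
$$F\in\mathcal F\big(AB,\ A,\ A(m+B^4)\big)\qquad\text{and}\qquad|\nabla F|\ge2\ \text{ on all of }\mathcal S.$$

*Proof.* For $j<k$ put $H_{kj}=\sum_{l=j}^{k-1}a_{lj}$. On any function $f$, the scheme reads
$$y_k=y_0-\sum_{j<k}H_{kj}\nabla f(y_j).$$
The numbers $H_{kj}$ are nonnegative and nondecreasing in $k$. Below, $C$ denotes absolute constants.

**Step 1: the chain.** Fix a smooth nondecreasing function $\sigma$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. Let $\psi(u)=4\arctan u+2\pi$. Then $0<\psi<4\pi$, $\psi'>0$, and $\psi'\ge2$ on $[-1,1]$. For $p\in\mathbb R^m$, with the convention $p_0=1$, set

$$\Phi(p)=\sum_{i=1}^m\big[\sigma(-p_{i-1})\psi(-p_i)-\sigma(p_{i-1})\psi(p_i)\big].$$

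Clearly $|\Phi|\le4\pi m$. The terms with even $i$ depend on disjoint sets of variables, as do the terms with odd $i$. Hence $\|\nabla^2\Phi\|,\|\nabla^3\Phi\|\le C$. Moreover,

$$-\partial_i\Phi=\sigma(-p_{i-1})\psi'(-p_i)+\sigma(p_{i-1})\psi'(p_i)+\sigma'(-p_i)\psi(-p_{i+1})+\sigma'(p_i)\psi(p_{i+1}),$$

where the last two terms are absent for $i=m$. All terms are nonnegative. We read off three facts.

- **(C1)** $|\partial_i\Phi|\le b/2$ for an absolute constant $b\ge1$.
- **(C2)** $\partial_i\Phi(p)=0$ if $|p_{i-1}|,|p_i|\le\frac12$.
- **(C3)** $|\nabla\Phi(p)|\ge2$ if $|p_m|\le1$.

For (C3), take the first $i\ge1$ with $|p_i|\le1$. Then $|p_{i-1}|\ge1$, so $|\partial_i\Phi|\ge2$.

**Step 2: choosing the release time.** Set $T_0=0$. Let $T_{i+1}$ be the least $k\in(T_i,N]$ with

$$\sum_{j=T_i}^{k-1}H_{kj}\ge\frac1b,\tag{7}$$

and let $T_{i+1}=N$ if there is no such $k$. These times depend only on the scheme.

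Let $p^k$ be the iterates of the scheme on $\Phi$, started at the origin. We claim that, for $i\ge1$,

$$k<T_i\ \text{ and }\ i\le l\le m\quad\Longrightarrow\quad|p^k_l|\le\tfrac12.$$

We use induction on $i$. For $j<T_{i-1}$, the induction hypothesis and (C2) give $\partial_l\Phi(p^j)=0$; this is vacuous for $i=1$. By (C1) and the minimality of $T_i$,
$$|p_l^k|\le\frac b2\sum_{j=T_{i-1}}^{k-1}H_{kj}\le\frac12.$$
This proves the claim.

Now choose an integer $t\ge0$ that maximizes $T_t-Bt$. A maximizer exists because $T_i\le N$ for all $i$. The maximum is at least $T_0=0$, so $t\le N/B\le m$. The claim and the maximality of $t$ give

$$|p^k_m|\le\tfrac12\quad\text{for }k<T_t,\tag{8}$$

$$T_{t+i}-T_t\le Bi\quad\text{for all }i\ge0.\tag{9}$$

**Step 3: the saddle.** Fix a smooth function $\chi:\mathbb R\to[-2,2]$ such that

- $\chi=0$ on $(-\infty,-1]$ and $\chi(u)=u$ on $[0,1]$;
- $\chi\ge1$ on $[1,\infty)$ and $\chi=2$ on $[2,\infty)$.

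Put $Z=16B^2$ and $\varphi(z)=bZ\,\chi(z/Z)$. On a one-dimensional function with derivative $-\varphi$, the iterates are

$$z_k=z_0+\sum_{j<k}H_{kj}\,\varphi(z_j).$$

If $z_0>0$, they are positive and nondecreasing.

To choose $z_0$, let $\xi_k$ be the iterates of the scheme on $-bz^2/2$, started at $\xi_0=1$. They are also nondecreasing. Set $z_0=Z/\xi_{T_t}$. Since $\varphi(z)=bz$ on $[0,Z]$, induction gives $z_k=z_0\xi_k$ for $k\le T_t$. In particular $z_{T_t}=Z$, and so $\varphi(z_j)\ge bZ$ for all $j\ge T_t$.

If $i\ge t$ and $T_{i+1}<N$, then (7) and the monotonicity of $H_{kj}$ in $k$ give

$$z_{T_{i+1}}-z_{T_i}\ge\sum_{j=T_i}^{T_{i+1}-1}H_{T_{i+1},j}\,\varphi(z_j)\ge Z.$$

Hence $z_k\ge(i+1)Z$ whenever $T_{t+i}\le k<N$. Define
$$Q=\{z_k:T_t\le k<N\}\subset[Z,\infty).$$
By (9),

$$\#\big(Q\cap[Z,(i+1)Z)\big)\le Bi\quad\text{for all }i\ge0.\tag{10}$$

**Step 4: hidden rises.** Divide $[Z,\infty)$ into the open cells $(Z+4Bl,\ Z+4B(l+1))$, $l\ge0$. Call a cell *free* if it contains no point of $Q$. The interval $[Z,(i+1)Z]$ contains $4Bi$ cells. By (10), at least $3Bi$ of them are free.

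Fix a smooth $\omega\ge0$ with support in $[\frac14,\frac34]$ and integral $1$. Define $\tau$ by $\tau(0)=0$ and

$$\tau'(z)=-\varphi(z)+3bZ\sum_{l\text{ free}}\omega\Big(\frac{z-Z}{4B}-l\Big).$$

The bumps have disjoint supports, so

$$|\tau''|\le C(1+Z/B)\le CB,\qquad|\tau'''|\le C(1/Z+Z/B^2)\le C.$$

On $[Z,(i+1)Z]$, the term $-\varphi$ lowers $\tau$ by at most $2bZ^2i$. The bumps raise it by at least
$$3Bi\cdot3bZ\cdot4B=\tfrac94\,bZ^2i.$$
Thus $\tau((i+1)Z)\ge\tau(Z)=-bZ^2/2$ for every $i\ge0$. Between consecutive multiples of $Z$, the function falls by at most $2bZ^2$. On the negative axis, $|\tau|\le2bZ^2$. Therefore $\tau\ge-3bZ^2$ everywhere. Since $\tau(z_0)\le0$,

$$\tau(z_0)-\inf\tau\le CB^4.$$

The bumps vanish on $(-\infty,Z]$ and within distance $B\ge1$ of $Q$. Also $\varphi\ge15$ on $[Z-1,\infty)$. Hence

$$\tau'(z_k)=-\varphi(z_k)\quad\text{for all }k<N,\tag{11}$$

$$|\tau'(z)|\ge2\quad\text{if }\operatorname{dist}(z,Q)\le1.\tag{12}$$

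**Step 5: removing stationary points from the span.** Convolve the indicator of $\{z:\operatorname{dist}(z,Q)\ge\frac12\}$ with a fixed mollifier supported in $[-\frac14,\frac14]$. The result is a smooth function $\zeta:\mathbb R\to[0,1]$ whose first three derivatives are bounded by $C$. It vanishes on $Q$ and equals $1$ where $\operatorname{dist}(z,Q)\ge1$. Define

$$F(p,z,w)=\Phi(p)+\tau(z)+2\,\sigma(|p_m|)\,\zeta(z)\sin w,$$

with starting point $(0,z_0,0)$. The bounds above show that $F\in\mathcal F(AB,A,A(m+B^4))$ for an absolute constant $A$.

On the hyperplane $w=0$,

$$\nabla F(p,z,0)=\big(\nabla\Phi(p),\ \tau'(z),\ 2\sigma(|p_m|)\zeta(z)\big).$$

The last component vanishes at $(p^k,z_k,0)$ for every $k<N$. For $k<T_t$ this follows from (8), and for $k\ge T_t$ it follows from $z_k\in Q$. By (11) and induction, the iterates of the scheme on $F$ are exactly $(p^k,z_k,0)$. Hence $\mathcal S\subset\{w=0\}$.

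Finally, consider any point $(p,z,0)$.

- If $|p_m|\le1$, then $|\nabla\Phi(p)|\ge2$ by (C3).
- If $\operatorname{dist}(z,Q)\le1$, then $|\tau'(z)|\ge2$ by (12).
- Otherwise $\partial_wF=2$.

In each case $|\nabla F|\ge2$. ∎

**Proof of the lower bound in Theorem 1.** By §2 we may take $(L,M,\Delta,\varepsilon)=(\kappa\sqrt A,\ A,\ K/\sqrt A,\ 1)$. Choose

$$m=\left\lfloor\frac K{2A^{3/2}}\right\rfloor,\qquad B=\left\lfloor\min\{\kappa/\sqrt A,\ m^{1/4}\}\right\rfloor.$$

Both are at least $1$ if $C_0$ is large. They satisfy $AB\le L$ and $A(m+B^4)\le\Delta$. Proposition 5 gives

$$N^*>mB\ge cK\min\{\kappa,K^{1/4}\}.\tag{13}$$

This matches the upper bound whenever $K\ge\kappa^2$. In particular, it proves $N^*=\Theta(\varepsilon^{-15/8})$.

For $K<\kappa^2$ we use the known oracle bound [13, Theorem 3.1], whose deterministic case is due to [12]. It states that, for $K,\kappa$ above an absolute constant, any algorithm that uses values and gradients and outputs an $\varepsilon$-stationary point with probability at least $2/3$ on every $f\in\mathcal F(L,M,\Delta)$ needs at least $cK\sqrt\kappa$ queries. This matches the upper bound in the remaining range. ∎

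## 5. Escaping saddle points: proof of Theorem 2

Normalize $M=\varepsilon=1$. For a large absolute constant $C$, put

$$\Lambda=\lceil C\log(dK\kappa/\delta)\rceil,\quad \ell_*=\frac1{500\Lambda^2},\quad J=\left\lceil\frac{64K(\Lambda+1)}{\ell_*^2}\right\rceil,\quad \rho=\frac1{20nJ}.$$

Note that $\rho\le\ell_*$.

**The method.** Group the blocks of §3.2 into epochs of $\Lambda+1$ blocks. After the first block of an epoch, compute its average $\bar y$. If $|\nabla f(\bar y)|\le1$, replace the state $(x,v)$ by $(x+\xi,v)$, where $\xi$ is uniform in the ball of radius $\rho$.

Call an epoch *short* if the lengths of its blocks sum to at most $\ell_*$. Stop after the first short epoch and return its $\bar y$. By (6), this point is $1$-stationary, so a translation was applied in that epoch.

**Running time.** By (3) and $\kappa\le n^2/2$, a translation from a state with $W\le\inf f+2K$ raises $W$ by at most
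$$5\sqrt K\,n\rho+n^2\rho^2\le K/(2J).$$
By induction, $W\le\inf f+2K$ throughout the first $J$ epochs, and (4) and (5) remain valid there. The squared lengths of these epochs sum to at most $64K(\Lambda+1)$, so one of them is short. The cost is $O(Jn\Lambda)=O(Kn\Lambda^6)$.

**Correctness.** We use the coupling argument of [4]. Condition on the history up to a translation. Suppose that $A=\nabla^2f(\bar y)$ has least eigenvalue $\lambda_*<-1$, with unit eigenvector $e$. We bound the probability that this epoch is short.

Suppose that both $\xi$ and $\xi+\nu e$, with $\nu>0$, lie in the ball and make the epoch short. Let $q_i$ be the difference between the two $x$-sequences $i$ steps after the translation, for $i\le T:=2n\Lambda$. All points $y_k$ of both epochs lie within $5\ell_*$ of $\bar y$. Therefore

$$q_{i+1}=(I-hA-hE_i)\big((1+\beta)q_i-\beta q_{i-1}\big),\qquad q_0=q_{-1}=\nu e,$$

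with $\|E_i\|\le5\ell_*$. Shortness also gives $|q_T|\le2(\ell_*+\rho)\le1/4$.

For an eigenvalue $\lambda$ of $A$, the unperturbed recursion has characteristic polynomial

$$\pi_\lambda(t)=t^2-(1-h\lambda)\big((1+\beta)t-\beta\big),\tag{14}$$

where $1-h\lambda\ge\frac12$. We have $\pi_{\lambda_*}(0)>0$, $\pi_{\lambda_*}(1)<0$, and

$$\pi_{\lambda_*}\Big(1+\frac1{2n}\Big)\le\frac1{4n^2}+\frac1{2n^2}-\frac1{n^2}<0.$$

So the roots of $\pi_{\lambda_*}$ satisfy $0<r'<1<1+\frac1{2n}<r$. In particular $r^T\ge2^\Lambda$.

For every eigenvalue $\lambda$, both roots of $\pi_\lambda$ have modulus at most $r$. Nonreal roots have squared modulus $(1-h\lambda)\beta\le rr'$. Real roots are positive, and $\pi_\lambda\ge\pi_{\lambda_*}>0$ on $(r,\infty)$. If the roots are $t_1,t_2$, the impulse response at lag $j$ is $\sum_{l=0}^jt_1^lt_2^{j-l}$, which has modulus at most $(j+1)r^j$.

The unperturbed solution is $\nu P_ie$, where

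$$P_i=\alpha r^i+(1-\alpha)(r')^i,\qquad\alpha=\frac{r(1-r')}{r-r'}\le1.$$

The inequality $1+\beta\ge2\beta$ gives $r+r'\ge2rr'$, and hence $\alpha\ge\frac12$. So $r^i/2\le P_i\le r^i$ for $i\ge0$.

Assume inductively that $|q_j|\le2\nu r^j$ for $0\le j<i\le T$. Variation of constants gives

$$|q_i-\nu P_ie|\le h\sum_{j<i}(i-j)\,r^{i-1-j}\cdot5\ell_*\cdot6\nu r^j\le30hT^2\ell_*\,\nu r^i\le\tfrac14\nu r^i.$$

This closes the induction and shows that $|q_T|\ge\nu r^T/4$. Hence $\nu\le2^{-\Lambda}$.

The translations that make the epoch short thus meet each line parallel to $e$ in a set of diameter at most $2^{-\Lambda}$. The ratio of the volumes of the unit balls of $\mathbb R^{d-1}$ and $\mathbb R^d$ is at most $\sqrt d$, so these translations have probability at most $\sqrt d\,2^{-\Lambda}/\rho$. A union bound over the $J$ epochs bounds the failure probability by $20nJ^2\sqrt d\,2^{-\Lambda}$. This is at most $\delta$ when $C$ is large. ∎

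## 6. Momentum tending to one: proof of Theorem 3

### Part (a): convergence

Let $c=\sup_Uf+2$, and let $\Omega$ be a closed ball containing the $1$-neighborhood of $\{f\le c\}$. Let $L,M$ be the Lipschitz constants of $\nabla f,\nabla^2f$ on $\Omega$. In this proof, constants $C$ depend only on $f$ and $U$, and $h$ is small in terms of them.

There are finitely many critical points $x^*$ in $\Omega$. Choose a smooth, compactly supported vector field $X$ with $X(x)=x^*-x$ near each of them. By nondegeneracy, $|X|\le C|\nabla f|$ on $\Omega$.

Consider a state with $W(x,v)\le c$. Then $x,y,x^+\in\Omega$, and
$$|v|,|v^+|\le C\sqrt h,\qquad|hg|\le Ch.$$
The proof of Lemma 4 uses only the segments joining $x,y,x^+$, so the lemma applies. With $D=\theta|v|^2/h+h|g|^2$, it gives

$$W(x^+,v^+)-W(x,v)\le-D/16+C\sqrt h\,|v|^2.\tag{15}$$

We add a correction that dissipates $|v|^2$ even when $\theta=0$. Write

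$$\langle X(x^+),v^+\rangle-\langle X(x),v\rangle=\langle X(x^+)-X(x),v^+\rangle-\langle X(x),\theta v+hg\rangle.$$

If $x$ is within a fixed small distance of a critical point, the first term on the right equals $-|v^+|^2$. Otherwise $|G|\ge1/C$, while $|v^+|^2\le Ch$. In both cases the first term is at most $-|v^+|^2+Ch|G|^2$.

The second term has modulus at most $C|G|(\theta|v|+h|g|)\le C(D+h|G|^2)$. From $|G|\le|g|+L|v|$ and $v=v^++\theta v+hg$ we also get

$$h|G|^2\le2D+Ch|v|^2,\qquad|v|^2\le3|v^+|^2+3hD.$$

Combining these estimates,

$$\langle X(x^+),v^+\rangle-\langle X(x),v\rangle\le-\tfrac13|v|^2+C_1D+Ch|v|^2.\tag{16}$$

Set $\eta=1/(32C_1)$ and $V=W+\eta\langle X(x),v\rangle$. For small $h$, (15) and (16) give

$$V(x^+,v^+)-V(x,v)\le-D/32-\eta|v|^2/4.$$

At both states, $|V-W|\le C\sqrt h$. Initially $W\le c-1$. Induction therefore keeps $W\le c$ for all time.

Since $V$ is bounded below along the orbit, summation gives $v_k\to0$ and $g_k\to0$. Hence $\nabla f(x_k)\to0$. The critical set in $\Omega$ is finite and the steps tend to zero, so $x_k$ converges to a single critical point.

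### Part (a): avoidance of saddles

This is the standard cone argument; see [16] for a general non-autonomous version.

Let $\Psi_k$ be the $k$-th step map on $(x,v)$. Its Jacobian determinant is $\pm\beta_k^d\det(I-h\nabla^2f(y))$, which is nonzero along all the orbits above. Hence the starts whose state at time $k$ lies in a given null set form a null set.

Let $x^*$ be a critical point that is not a local minimizer. Then $\nabla^2f(x^*)$ has an eigenvalue $\lambda<0$. As $k\to\infty$ and $(x,v)\to(x^*,0)$, the derivative $D\Psi_k$ tends to a matrix $\mathcal A$. This matrix has an eigenvalue greater than $1$, because the polynomial (14), with $\beta=\lim\beta_k$, is negative at $t=1$.

Split $\mathbb R^{2d}=E^u\oplus E^c$ according to whether the eigenvalues of $\mathcal A$ have modulus $>1$ or $\le1$. For some $\gamma>0$ there are norms in which $\mathcal A$ expands $E^u$ by a factor at least $1+4\gamma$ and $E^c$ by a factor at most $1+\gamma$. Use the maximum of these two norms. Choose $k_0$ and a closed ball $\mathcal N$ about $(x^*,0)$ such that $\|D\Psi_k-\mathcal A\|\le\gamma$ on $\mathcal N$ for all $k\ge k_0$.

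Suppose two states in $\mathcal N$ have a difference $q$ with $|q^u|\ge|q^c|$. After one step with $k\ge k_0$, the same inequality holds, and $|q^u|$ has grown by a factor at least $1+3\gamma$. So the closed set of states at time $k\ge k_0$ whose orbits remain in $\mathcal N$ meets each translate of $E^u$ at most once. By Fubini's theorem it is null. Taking the union over $k$ and over the finitely many $x^*$ completes the proof.

### Part (b)

Let $\gamma>0$. Suppose $x_0=0$ and $f'(y_k)=-\gamma$ for all $k$. Induction gives $v_k=h\gamma(k+3)/4$ for $k\ge1$, and so

$$y_k=\frac{h\gamma\,k(k+9)}8,\qquad s_k:=y_{k+1}-y_k=\frac{h\gamma(k+5)}4.$$

Fix a smooth $\omega\ge0$ that is supported in $(0,1)$, has integral $2$, and has $1$ as a regular value. With $y_k$ and $s_k$ given by these formulas, define $f(0)=0$ and

$$f'(x)=-\gamma+\gamma\sum_{k\ge k_0}\omega\Big(\frac{x-y_k}{s_k}\Big),\qquad k_0=\left\lceil\frac{C}{h\sqrt{M\gamma}}\right\rceil.$$

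Then $f$ is smooth and Morse, and $f'(y_k)=-\gamma$. The $y_k$ are therefore the iterates of (NAG) on $f$.

For $k\ge k_0$ we have $s_k\ge\frac C4\sqrt{\gamma/M}$. For large $C$ this gives $|f'''|\le M$ and $|f''|=O(\sqrt{M\gamma})$.

Also, for $k\ge k_0$, we have $f(y_{k+1})=f(y_k)+\gamma s_k$, and $f\ge f(y_k)-\gamma s_k$ on $[y_k,y_{k+1}]$. This lower bound increases to $+\infty$ with $k$. Since $f(x)=-\gamma x$ for $x\le y_{k_0}$, the function is coercive, and

$$f(0)-\inf f\le\gamma\,y_{k_0+1}=O\big(\gamma/(hM)\big)\qquad(\gamma\to0).$$

Hence $f\in\mathcal F(L,M,\Delta)$ for small $\gamma$. ∎

## 7. Scope

The lower bound uses two properties of the coefficients in (1).

First, they are deterministic, and the hard function is built from them. This is consistent with the randomized $\varepsilon^{-7/4}$ result of [9]. Within the form (1) with nonnegative coefficients, the optimal rate thus requires either feedback from the run or randomness.

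Second, they are nonnegative. I do not know whether the exponent $15/8$ persists for coefficients of arbitrary sign, which would include scheduled restarts from an averaged point.

The parameter choice (2) in the upper bound requires $\varepsilon$ and upper bounds on $L$, $M$ and $\Delta$.
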